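\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ep}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\FF}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\B}{\mathsf B}
\newcommand{\String}{\mathsf{String}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\TL}{\mathsf{TL}_c}
\newcommand{\TC}{\mathsf{TC}_c}
\newcommand{\Per}{\mathrm{Per}}
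\newcommand{\At}{\mathrm{At}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\cs}{\mathrm{cs}_3}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\curv}{\mathrm{curv}}
\newcommand{\hq}{/\!\!/}

\begin{document}
\title{Periods of transitive Courant algebroids\\ and string principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sheng, Xu and Zhu proved a lifting theorem for string principal bundles with connections, and attached a transitive Courant algebroid to every such bundle. We prove a lifting theorem that starts from the Courant algebroid alone, with no principal bundle, structure group or level given in advance. A transitive Courant algebroid comes from a principal 2-bundle with connection, for some finite dimensional string 2-group, if and only if its periods over 3-spheres form a discrete group. In that case there is a universal lift, and we classify all the others. Integrability of the underlying Lie algebroid is not necessary in general, and it is a consequence of the period condition when the pairing on the isotropy algebra is definite. Over a simply connected base, a Courant algebroid with isotropy algebra $\so(n)$, where $n\ge5$ and $16\nmid n$, comes from a $\String(n)$-principal bundle exactly when its periods are integers. This fails whenever $16\mid n$.
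\end{abstract}

\tableofcontents

\section{Introduction}

A transitive Lie algebroid is the Atiyah algebroid of a principal bundle exactly when its monodromy group is discrete \cite{AM,Mk,CF}. One categorical level higher, principal bundles give way to principal 2-bundles of string groups, and Atiyah algebroids to transitive Courant algebroids. The aim of this article is to find the corresponding criterion.

The first Pontryagin class obstructs both Courant extensions \cite{Se,Br,CSX} and string structures \cite{Re,W2}. Sheng, Xu and Zhu \cite{SXZ} turned this parallel into a morphism of stacks $\Phi$, from string principal bundles with connections to transitive Courant algebroids with connections. Their main theorem says that a $\Spin(n)$-principal bundle with a connection lifts to $\String(n)$ if and only if $\frac12p_1=0$, and that the lifts form a torsor over a quotient $H^2(M,D_2)/I$ of a Deligne cohomology group. They also observe that $\Phi$ is not essentially surjective.

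T\'ellez-Dom\'inguez \cite{TD} and Waldorf \cite{W3} have since extended the lifting theory with connections to central extensions of general Lie groups. In these results the structure 2-group and the underlying principal bundle are fixed beforehand. On the Courant side, Baraglia and Hekmati \cite{BH} and Garcia-Fernandez, Rubio and Tipler \cite{GRT} also begin with a principal bundle. The related problem of integrating Courant algebroids to symplectic 2-groupoids is solved locally in \cite{SS}, and globally in special cases \cite{LS,CZ,AKR}. To our knowledge, none of this decides whether a given transitive Courant algebroid comes from a string principal bundle at all.

Let $E$ be a transitive Courant algebroid with a connection over a connected manifold $M$, that is, a morphism from $M$ to the stack $\TC$ of such objects. It consists of a transitive Lie algebroid $A$ whose isotropy is a quadratic Lie algebra $\g$, a connection on $A$ with curvature $R$, and a 3-form $H$ with $dH=(R,R)$. Given a smooth map $f:S^3\to M$ and a trivialisation of $f^*A$, the connection becomes a form $\theta\in\Omega^1(S^3,\g)$, with Chern--Simons form $\cs(\theta)$. Letting $f$ and the trivialisation vary, we obtain the {\bf period group}
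\begin{equation}\label{eq:per}
\Per(E)=\Big\{\int_{S^3}\big(f^*H-\cs(\theta)\big)\Big\}\subset\R .
\end{equation}

By a {\bf string 2-group} we mean one of the central extensions
\[
\B T\longrightarrow\String_\ell(K)\longrightarrow K,\qquad T=\R/\Lambda,
\]
constructed in Section \ref{sec:string}. Here $\Lambda\subset\R$ is a discrete subgroup, and $K$ is a Lie group, or more generally an \'etale Lie 2-group, with Lie algebra $\g$. The {\bf $\Lambda$-level} $\ell$ is a natural refinement of $(R,R)$ to Deligne cohomology. These 2-groups are finite dimensional. For $K$ compact and $\Lambda=\Z$ they are Schommer-Pries's 2-groups $\String_\pp(K)$ \cite{SP}, which are the ones used in \cite{SXZ}.

\begin{thm}\label{thm:A}
Let $E$ be a transitive Courant algebroid with a connection over a connected manifold $M$, and let $\Lambda\subset\R$ be a discrete subgroup.
\begin{enumerate}
\item[\rm(i)] There are an \'etale $2$-group $K$, a $\Lambda$-level $\ell$ and a lift
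\[
\xymatrix{ & \B\String_\ell(K)_c\ar[d]^{\Phi}\\ M\ar@{.>}[ur]\ar[r]^{E} & \TC}
\]
if and only if $\Per(E)\subset\Lambda$. Thus $E$ comes from a string principal bundle if and only if $\Per(E)$ is discrete.
\item[\rm(ii)] If $\Per(E)\subset\Lambda$, there is a universal lift. Every other lift with a $\Lambda$-level is obtained from it by extension of the structure $2$-group.
\item[\rm(iii)] Each principal $K$-bundle $P$ with Atiyah algebroid $A$ determines a class $c(E,P)\in H^4(|\B K|,M;\R)$, where $|\B K|$ is the classifying space of $K$. Pairs consisting of a $\Lambda$-level and a lift with underlying bundle $P$ exist if and only if this class has periods in $\Lambda$. Their isomorphism classes then form a torsor over $H^3(|\B K|,M;\R/\Lambda)$.
\end{enumerate}
\end{thm}

See Theorems \ref{thm:lift} and \ref{thm:main} for the proof. If one fixes $K=\Spin(n)$, the level and the bundle $P$, and lets $H$ vary, one is back at the lifting problem of \cite{SXZ}. We recover their theorem in Section \ref{sec:compare}.

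Theorem \ref{thm:A} makes no assumption on the integrability of $A$, and there are Courant algebroids that lift although $A$ is not integrable (Example \ref{ep:indef}). In the most familiar cases, however, the period condition produces an ordinary Lie group by itself.

\begin{thm}\label{thm:B}
Let $E$ be as above.
\begin{enumerate}
\item[\rm(i)] If $\Per(E)$ is discrete and the centre of $\g$ contains no nonzero isotropic vector, then $A$ is integrable.
\item[\rm(ii)] Let $M$ be simply connected and the form on $\g$ definite. Then $E$ comes from a $\String_\pp(K)$-principal bundle with a connection, for some compact connected Lie group $K$ and some $\pp\in H^4(BK;\Z)$, if and only if $\Per(E)\subset\Z$.
\item[\rm(iii)] Let $M$ be simply connected and $\g=\so(n)$, $n\ge5$, with the form corresponding to $\frac12p_1$. If $16\nmid n$, then $E$ comes from a $\String(n)$-principal bundle with a connection if and only if $\Per(E)\subset\Z$. If $16\mid n$, this fails already for $M=S^2$.
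\end{enumerate}
\end{thm}

These statements are Corollary \ref{cor:rigid}, Theorem \ref{thm:compact} and Corollary \ref{cor:spin}. In (iii) the $\Spin(n)$-principal bundle and the vanishing of $\frac12p_1$, which are the input and the hypothesis in \cite{SXZ}, both follow from the period condition.

The proof of Theorem \ref{thm:A} has two steps. First, choosing a level and a lift together amounts to trivialising $c(E,P)$ modulo $\Lambda$. Second, $K$ can always be chosen so that the pair $(|\B K|,M)$ is 3-connected, and then this class is detected on spheres. Theorem \ref{thm:B} rests on a further computation: the periods over Hopf maps are the squared lengths of the monodromy vectors of $A$.

Several ideas come from earlier work. Stacky integrations of Lie algebroids are due to Tseng and Zhu \cite{TsZ}, and those with 2-connected fibres to Zhu \cite{Zh}; see also \cite{BNZ,WZ}. Period criteria for central extensions were found by Crainic \cite{Cr} for Lie algebroid 2-cocycles, and by Henriques \cite{He} for Lie $n$-algebras. Theorem \ref{thm:A}(i) over a point is a version of the latter. The closed form $H-\cs(\theta)$ appears in \cite{Re,CSX,BH}. The integrality of squared lengths is the familiar condition on levels for non-simply connected compact groups \cite{DW}.

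Throughout, a connection on a string bundle is a trivialisation of the Chern--Simons 2-gerbe with compatible connection, as in \cite{W2,FSS,TD}. In the notation of \cite{SXZ} this means that the Deligne cocycle $(F,\omega^1,\omega^2,\cs)$ is fixed, as it is there when lifts are counted. Proposition \ref{pro:sxz} shows what happens if it is left free.

\section{Preliminaries on sheaves, relative classes and algebroids}

Manifolds are Hausdorff and second countable, and $M$ is connected. A {\bf sheaf} is a sheaf of $\infty$-groupoids on the site of manifolds. It is an $(n+1,1)$-sheaf if its values are $n$-groupoids. Fibres, fibre products and quotients are taken in the homotopy sense. We use the following standard facts.
\begin{itemize}
\item[(S1)] A space may be regarded as a constant sheaf. This functor is fully faithful and preserves colimits and finite limits. It has a left adjoint $\cX\mapsto|\cX|$, which preserves finite products and sends a manifold to its homotopy type \cite{BNV,ADH}.
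\item[(S2)] The functor $K\mapsto\B K$ identifies group objects with pointed connected sheaves. If $\cQ$ is the fibre of a morphism $\cX\to\B K$, then $\cX=\cQ\hq K$ \cite{NSS}. By (S1), it follows that $|\B K|=B|K|$ and that $|\cQ|\to|\cX|\to|\B K|$ is a fibre sequence.
\item[(S3)] If $\cX$ is a sheaf of sets and $U$ is a manifold, every homotopy class of maps $U\to|\cX|$ comes from an element of $\cX(U)$ \cite[Proposition 2.17]{MW}.
\end{itemize}
We write $Y_{\le2}$ for the second Postnikov truncation of a space $Y$. Thus $\cX\to|\cX|_{\le2}$ is the universal morphism from $\cX$ to a constant 2-type. For a discrete abelian group $C$, we write $B^nC$ for the Eilenberg--MacLane space. A superscript $\delta$ indicates the discrete topology. Homotopy and (co)homology groups of a pair are those of the given map, and homology has integer coefficients.

Fix a discrete subgroup $\Lambda\subset\R$ and put $T=\R/\Lambda$. Let $\underline T$ be the sheaf of smooth $T$-valued functions and let
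\[
D_k=(\underline T\to\Omega^1\to\dots\to\Omega^k)
\]
be the Deligne complex. For $k\le3$, let $\DD_k$ be the sheaf associated with $D_k$ by the Dold--Kan correspondence, with $\underline T$ in degree $3$. Then $\pi_i\DD_k(M)=H^{3-i}(M,D_k)$ and $\DD_0=\B^3T$, and there is a fibre sequence
\begin{equation}\label{eq:iota}
\Omega^3\xrightarrow{\ \iota\ }\DD_3\longrightarrow\DD_2 .
\end{equation}
Let $\FF$ be the sheaf associated with $\Omega^1\to\Omega^2\to\Omega^3\to\Omega^4_\cl$, with $\Omega^4_\cl$ in degree $0$. By the Poincar\'e lemma, $\underline T\to\Omega^1\to\dots\to\Omega^4_\cl$ resolves $T^\delta$. This gives a morphism of fibre sequences
\begin{equation}\label{eq:deligne}
\xymatrix{
B^3T^\delta\ar[r] & \DD_3\ar[r]^{\curv}\ar[d] & \Omega^4_\cl\ar[r]\ar[d] & B^4T^\delta\ar@{=}[d]\\
 & \DD_0\ar[r] & \FF\ar[r] & B^4T^\delta ,}
\end{equation}
in which $\curv\circ\iota=d$.

Let $u:\cN\to\cX$ be a morphism of sheaves, $p$ a closed 4-form on $\cX$, and $H$ a 3-form on $\cN$ with $dH=u^*p$. Take $\Lambda=0$ in \eqref{eq:deligne}. Then $p$ gives a map $|\cX|\to B^4\R^\delta$, and $\iota(H)$ is a null-homotopy of its restriction to $|\cN|$. Together they define the {\bf relative class}
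\[
[p,H]\in H^4(|\cX|,|\cN|;\R).
\]
It is natural and additive in $(p,H)$, it maps to the de Rham class $[p]$, and $[d\beta,u^*\beta]=0$. Up to sign, $[0,H]$ is the image of the de Rham class of $H$ under the connecting homomorphism. For general $\Lambda$ the same construction yields $[p,H]$ modulo $\Lambda$.

Now fix a quadratic Lie algebra $(\g,(-,-))$ of any signature. Let $G$ be its simply connected Lie group and $Z$ the centre of $G$. Let $\Aut(\g)$ be the group of orthogonal automorphisms of $\g$. The automorphisms of the trivial quadratic Lie algebroid $TU\oplus(U\times\g)$ form the group
\[
\cA(U)=\big\{(\phi,\tau)\in\Omega^1(U,\g)\times C^\infty(U,\Aut(\g))\ \big|\ d\phi+\tfrac12[\phi,\phi]=0,\ d\tau+\ad_\phi\tau=0\big\},
\]
with product $(\phi_1,\tau_1)(\phi_2,\tau_2)=(\phi_1+\tau_1\phi_2,\tau_1\tau_2)$. It acts on $\Omega^1_\g(U)=\Omega^1(U,\g)$ by $\theta\mapsto\tau\theta+\phi$. Transitive Lie algebroids are locally trivial \cite[Chapter 8]{Mk}, and an invariant metric is locally constant in any local trivialisation. Hence $\B\cA$ is the stack of transitive Lie algebroids with an invariant metric on the isotropy bundle and with fibre $\g$. The stack of those with a connection is
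\[
\TL=\Omega^1_\g\hq\cA .
\]
It carries the closed 4-form $p=(R,R)$, where $R=d\theta+\frac12[\theta,\theta]$. On $\Omega^1_\g$ we have $p=d\cs$, with
\[
\cs(\theta)=(\theta,d\theta)+\tfrac13(\theta,[\theta,\theta]).
\]

By \cite[Section 2]{CSX} and \cite[Section 4 and Appendix A.3]{SXZ}, a transitive Courant algebroid with a connection amounts to an object of $\TL$ and a 3-form $H$ with $dH=(R,R)$. The connection-preserving isomorphisms are the isomorphisms in $\TL$ between objects with the same $H$. In other words,
\[
\TC=\TL\times_{\Omega^4_\cl}\Omega^3 .
\]
We put $X=|\B\cA|$. The space $|\Omega^1_\g|$ is contractible by scaling, so $|\TL|\simeq X$ by (S2).

\section{$(3,1)$-sheaves of string principal bundles}\label{sec:string}

\subsection{\'Etale 2-groups with Lie algebra $\g$}

Let $j:G\to\cA$ be the homomorphism $g\mapsto(-dg\,g^{-1},\Ad_g)$. Let $\Out=\Aut(\g)/\Ad(G)$, with the discrete topology.

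\begin{lem}\label{lem:A}
The homomorphism $j$ induces an exact sequence of sheaves of groups
\[
1\longrightarrow G/Z^\delta\longrightarrow\cA\longrightarrow\Out\longrightarrow1 .
\]
\end{lem}
\begin{proof}
We have $j(g)=1$ exactly when $g$ is locally constant and central. Let $(\phi,\tau)\in\cA(U)$. By the Maurer--Cartan equation, locally $\phi=-dg\,g^{-1}$ for a $G$-valued function $g$. Then $j(g)^{-1}(\phi,\tau)=(0,\tau')$ with $d\tau'=0$. So $\cA$ is locally generated by the image of $j$ and the constant automorphisms. A constant automorphism integrates to an automorphism of $G$, and hence normalises the image of $j$. It lies in that image exactly when it is inner.
\end{proof}

Let $C$ be a discrete abelian group and $\partial:C\to Z$ a homomorphism. The crossed module $C\to G$, with trivial action, defines a group stack $[G/C]$. There is a canonical homomorphism $[G/C]\to[G/Z^\delta]=G/Z^\delta\subset\cA$.

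\begin{defi}
An {\bf \'etale $2$-group with Lie algebra $\g$} is a group stack $K$ with a homomorphism $K\to\cA$, such that there is an extension
\[
[G/C]\longrightarrow K\longrightarrow\Gamma
\]
in which $C$ and $\Gamma$ are countable discrete groups and $[G/C]\to K\to\cA$ is the canonical homomorphism. The {\bf Atiyah algebroid} $\At(P)$ of a principal $K$-bundle $P$ is its image under $\B K\to\B\cA$.
\end{defi}

As a stack, $K$ is a disjoint union of copies of $[G/C]$ indexed by $\Gamma$. Every Lie group $K$ with Lie algebra $\g$ whose adjoint action preserves the form is an example. Here $C=\pi_1K$, $\Gamma=\pi_0K$, the homomorphism is $k\mapsto(-dk\,k^{-1},\Ad_k)$, and $\At(P)$ is the usual Atiyah algebroid. No other homomorphism is possible in this case: a constant $k$ goes to a pair $(0,\tau)$ which conjugates $j(g)$ to $j(kgk^{-1})$, and this forces $\tau=\Ad_k$. The form of the identity component is no restriction, since every connected \'etale stacky Lie group is of the form $[G/C]$ \cite{TrZ}.

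\begin{lem}\label{lem:etale}
\begin{enumerate}
\item[\rm(i)] For an \'etale $2$-group $K$, the first three homotopy groups of $|\B K|$ are $\Gamma,C,0$. Those of $X$ are $\Out,Z,0$. For $k\ge3$ the maps $\pi_kBG\to\pi_k|\B K|\to\pi_kX$ are isomorphisms.
\item[\rm(ii)] Let $W$ be a pointed connected $2$-type with countable homotopy groups, and let $W\to X_{\le2}$ be a pointed map. Then
\[
\B K_W:=\B\cA\times_{X_{\le2}}W
\]
is the classifying stack of an \'etale $2$-group with $\Gamma=\pi_1W$ and $C=\pi_2W$, and $|\B K_W|_{\le2}\simeq W$. If $\pi_2W\to Z$ is injective with discrete image, then $K_W$ is a Lie group.
\item[\rm(iii)] Every \'etale $2$-group $K$ is of this form, with $W=|\B K|_{\le2}$.
\end{enumerate}
\end{lem}
\begin{proof}
The space $|[G/C]|$ is the homotopy quotient of $G$ by $C$, and $G$ is 2-connected by Cartan's theorem. So this space is connected, its fundamental group is $C$, and its higher homotopy groups are those of $G$. Now (i) follows from $|\B K|=B|K|$. By Lemma \ref{lem:A}, the same argument applies to $\cA$.

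For any $\partial:C\to Z$, the morphisms of crossed modules $(C\to G)\to(C\to1)$ and $(Z^\delta\to G)\to(Z^\delta\to1)$ give a square
\begin{equation}\label{eq:square}
\xymatrix{\B[G/C]\ar[r]\ar[d] & \B(G/Z^\delta)\ar[d]\\ B^2C\ar[r] & B^2Z^\delta .}
\end{equation}
It is cartesian, because $B^2C$ is connected and the induced map of vertical fibres is the identity of $\B G$. By the computation above, the vertical arrows are the universal morphisms to constant 2-types. In particular, the right one is obtained from $\B\cA\to X_{\le2}$ by taking fibres over the base point of $B\Out$.

For (ii), put $C=\pi_2W$. The fibre of $\B\cA\times_{X_{\le2}}W\to B\pi_1W$ is then
\[
\B(G/Z^\delta)\times_{B^2Z^\delta}B^2C=\B[G/C].
\]
So the fibre product is connected, and its loop object is an extension of $\pi_1W$ by $[G/C]$ of the required kind. The map $|\B K_W|\to W$ is bijective on $\pi_1$ and $\pi_2$. If $\partial$ is injective with discrete image, then $[G/C]$ is a manifold, and hence so is $K_W$.

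For (iii), the morphism $\B K\to\B\cA\times_{X_{\le2}}|\B K|_{\le2}$ lies over $B\Gamma$. On the fibres it is the comparison morphism of the cartesian square \eqref{eq:square}, so it is an equivalence.
\end{proof}

\subsection{The $(3,1)$-sheaf $\B\String_\ell(K)_c$ and its finite dimensional structure 2-group}

The sheaf of principal $K$-bundles with connections is
\[
\B K_c=\B K\times_{\B\cA}\TL=\Omega^1_\g\hq K .
\]
By (S2), $|\B K_c|\simeq|\B K|$. We again write $p$ for the form $(R,R)$ on $\B K_c$.

\begin{defi}
A {\bf $\Lambda$-level} of $K$ is a morphism $\ell:\B K_c\to\DD_3$ with $\curv\circ\ell=p$. The sheaf of {\bf string principal bundles with connections} at level $\ell$ is
\[
\B\String_\ell(K)_c=\B K_c\times_{\DD_3}\Omega^3 .
\]
Its objects over $M$ are triples $(P_c,H,\sigma)$, where $\sigma$ is an isomorphism from $\iota(H)$ to $\ell(P_c)$. The morphism $\Phi:\B\String_\ell(K)_c\to\TC$ sends $(P_c,H,\sigma)$ to $(\At(P_c),H)$.
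\end{defi}

By \eqref{eq:iota}, $\B\String_\ell(K)_c$ is the fibre of $\B K_c\to\DD_2$, so it is a $(3,1)$-sheaf. For Lie groups this is the usual definition, and $\ell(P_c)$ is the Chern--Simons 2-gerbe \cite{W1,W2,FSS,TD}. On a good cover of $M$ we may represent $\ell(P_c)$ by a Deligne cocycle $(F_{ijkl},\omega^1_{ijk},\omega^2_{ij},\cs(\theta_i))$. Then $\sigma$ is a cochain $(f_{ijk},a_{ij},B_i)$ with
\[
F=\check\delta f,\qquad \omega^1=\check\delta a+d\log f,\qquad \omega^2=\check\delta B-da,\qquad H=\cs(\theta_i)-dB_i .
\]
These are the equations of \cite[Section 3.3]{SXZ}, and $\Phi$ produces the same Courant algebroid as \cite[Section 5.1]{SXZ}.

The next proposition confirms that these objects are principal 2-bundles of a finite dimensional 2-group, also when $K$ is not a Lie group.

\begin{pro}\label{pro:2group}
A $\Lambda$-level $\ell$ determines a central extension $\B T\to\String_\ell(K)\to K$, whose underlying stack is presented by a finite dimensional Lie groupoid. There is a forgetful morphism
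\[
\B\String_\ell(K)_c\longrightarrow\B\String_\ell(K)\times_{\B K}\B K_c ,
\]
which is essentially surjective over every manifold. If $K$ is a compact Lie group and $\Lambda=\Z$, then levels up to isomorphism correspond to the classes $\pp\in H^4(BK;\Z)$ with real image $[p]$, and $\String_\ell(K)\simeq\String_\pp(K)$.
\end{pro}
\begin{proof}
By Lemma \ref{lem:descent}, the composite $\B K_c\to\Omega^4_\cl\to\FF$ factors through $\B K$. By \eqref{eq:deligne}, a level is a null-homotopy of the further composite $\B K_c\to B^4T^\delta$. The target is constant and $|\B K_c|\simeq|\B K|$, so this null-homotopy descends to $\B K$. The second row of \eqref{eq:deligne} turns it into a morphism $\bar\ell:\B K\to\DD_0=\B^3T$, whose pullback to $\B K_c$ is the image of $\ell$ in $\DD_0$. We may take $\bar\ell$ to be pointed, and we define $\B\String_\ell(K)$ as its fibre. This gives the central extension and the forgetful morphism.

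The morphism $\String_\ell(K)\to K$ is a $T$-gerbe. Choose an \'etale atlas $U\to K$, where $U$ is a countable disjoint union of contractible open subsets of $G$. The gerbe is trivial over $U$, so the atlas lifts to an epimorphism $U\to\String_\ell(K)$. Then $U\times_{\String_\ell(K)}U$ is a principal $T$-bundle over the manifold $U\times_KU$. This is the required Lie groupoid.

Essential surjectivity amounts to lifting a trivialisation of $\ell(P_c)$ from $\DD_0$ to $\DD_2$. The obstruction lies in $H^3(M,0\to\Omega^1\to\Omega^2)$, which vanishes because $\Omega^1$ and $\Omega^2$ are fine.

Finally, for $\Lambda=\Z$ a null-homotopy of $|\B K|\to B^4\R^\delta\to B^4T^\delta$ is a lift of $[p]$ to $B^4\Z$. If $K$ is compact, then $H^3(BK;\R)=0$, so such a lift is determined up to homotopy by its class $\pp$. This class corresponds to $\bar\ell$ under $H^3(\B K,\underline T)\cong H^4(BK;\Z)$, the group that classifies the central extensions \cite{SP}.
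\end{proof}

For $K=\Spin(n)$ and $\pp=\frac12p_1$ we write $\B\String(n)_c$.

\subsection{Lifting theorem and comparison}\label{sec:compare}

Let $P_c:M\to\B K_c$ be a principal bundle with a connection, and let $E=(\At(P_c),H)$ be an object of $\TC(M)$. Put
\[
c(E,P)=[p,H]\in H^4(|\B K|,M;\R).
\]
A {\bf lift of $(E,P)$} at level $\ell$ is an isomorphism $\sigma$ from $\iota(H)$ to $\ell(P_c)$.

\begin{thm}\label{thm:lift}
\begin{enumerate}
\item[\rm(i)] There is a pair $(\ell,\sigma)$, consisting of a $\Lambda$-level of $K$ and a lift of $(E,P)$, if and only if $c(E,P)$ takes values in $\Lambda$ on $H_4(|\B K|,M)$.
\item[\rm(ii)] In that case the isomorphism classes of pairs form a torsor over $H^3(|\B K|,M;T^\delta)$. For $i\ge1$, the $i$-th homotopy group of the space of pairs is $H^{3-i}(|\B K|,M;T^\delta)$.
\item[\rm(iii)] For a fixed level $\ell$, a lift exists if and only if the class of $\ell(P_c)-\iota(H)$ in $H^3(M;T^\delta)$ vanishes. The isomorphism classes of lifts then form a torsor over $H^2(M;T^\delta)$.
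\end{enumerate}
\end{thm}
\begin{proof}
Let $\bar p$ be the composite $\B K_c\to\Omega^4_\cl\to B^4T^\delta$. By \eqref{eq:deligne}, a level is a null-homotopy of $\bar p$, and $\iota(H)$ is a null-homotopy of $\bar p\circ P_c$. A lift is a homotopy between the second null-homotopy and the restriction of the first. The target is constant, so by (S1) we may replace $\B K_c$ and $M$ by their homotopy types.

Let $Y$ be the mapping cone of $M\to|\B K|$. Then $\bar p$ and $\iota(H)$ define a pointed map $Y\to B^4T^\delta$, which represents $c(E,P)$ modulo $\Lambda$. The pairs $(\ell,\sigma)$ are exactly its pointed null-homotopies. Since $T$ is divisible,
\[
H^4(|\B K|,M;T^\delta)=\mathrm{Hom}\big(H_4(|\B K|,M),T\big),
\]
and (i) follows. If null-homotopies exist, they form a torsor over the pointed mapping space $\mathrm{Map}_*(Y,B^3T^\delta)$. This gives (ii).

For (iii), the objects $\ell(P_c)$ and $\iota(H)$ have the same curvature. Their difference therefore lies in the fibre of $\DD_3(M)\to\Omega^4_\cl(M)$, which is $\mathrm{Map}(M,B^3T^\delta)$. A lift is a null-homotopy of this difference.
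\end{proof}

If the level is fixed and $H$ is not, we obtain the usual lifting theorem. For Lie groups it is known \cite{W2,TD,W3}.

\begin{cor}\label{cor:usual}
Fix $\ell$. Then $P_c$ lifts to $\B\String_\ell(K)_c$ if and only if the characteristic class of $\ell(P_c)$ in $H^4(M;\Lambda)$ vanishes. The isomorphism classes of lifts then form a torsor over $H^2(M,D_2)$.
\end{cor}
\begin{proof}
By \eqref{eq:iota}, lifts are trivialisations of the image of $\ell(P_c)$ in $\DD_2(M)$. We have $\pi_1\DD_2(M)=H^2(M,D_2)$. Since sheaves of forms are fine, $\pi_0\DD_2(M)=H^3(M,\underline T)=H^4(M;\Lambda)$.
\end{proof}

We now compare with the sheaf of \cite[Section 3.2]{SXZ}, which we call $\cS$. It is the sheafification of a presheaf whose objects over $U$ are pairs $(\theta,B)\in\Omega^1(U,\so(n))\times\Omega^2(U)$. A 1-morphism from $(\theta_1,B_1)$ to $(\theta_0,B_0)$ is a triple $(g,a,\omega^2)$. Here $g:U\to\String(n)$ covers a gauge transformation from $\theta_1$ to $\theta_0$, and
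\[
B_1-B_0=\omega^2+da,\qquad \cs(\theta_1)-\cs(\theta_0)=d\omega^2 .
\]
A 2-morphism from $(\tilde g,\tilde a,\tilde\omega^2)$ to $(g,a,\omega^2)$ is an isomorphism $f:\tilde g\Rightarrow g$ together with a 1-form $\omega^1$ such that
\[
a-\tilde a=\omega^1-d\log f,\qquad \omega^2-\tilde\omega^2=-d\omega^1 .
\]

\begin{pro}\label{pro:sxz}
There is an equivalence
\[
\cS\simeq\B\String(n)\times_{\B\Spin(n)}\B\Spin(n)_c\times_{\Omega^4_\cl}\Omega^3 .
\]
If $\frac12p_1(P)=0$, the isomorphism classes of all lifts of $P_c$ to $\cS$ form a torsor over $H^3(M;\Z)\times\Omega^3_\cl(M)$. Those which come from $\B\String(n)_c$ form a torsor over $H^2(M,D_2)/I$, where
\[
I=H^2(M;\R)/\mathrm{im}\,H^2(M;\Z).
\]
\end{pro}
\begin{proof}
Send $(\theta,B)$ to the trivial bundle with connection $\theta$ and 3-form $H=\cs(\theta)-dB$. Send $(g,a,\omega^2)$ to $g$, and $(f,\omega^1)$ to $f$. The equations for a 1-morphism imply $H_0=H_1$. Conversely, if $H_0=H_1$, they are solved by $a=0$ and $\omega^2=B_1-B_0$. Given $f$, the first equation for a 2-morphism determines $\omega^1$, and the second follows because $\omega^2-\tilde\omega^2=-d(a-\tilde a)$. So our morphism is fully faithful. It is locally essentially surjective by the Poincar\'e lemma, hence an equivalence after sheafification.

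A lift to $\cS$ is thus a lift of $P$ to $\B\String(n)$ and, independently, a primitive $H$ of $(R,R)$. These form torsors over $H^2(M,\underline T)=H^3(M;\Z)$ and $\Omega^3_\cl(M)$ respectively. The map from the torsor of Corollary \ref{cor:usual} is equivariant along the homomorphism $H^2(M,D_2)\to H^3(M;\Z)\times\Omega^3_\cl(M)$ given, up to sign, by the characteristic class and the curvature. Its kernel is $\ker\big(H^2(M;T^\delta)\to H^3(M;\Z)\big)=I$.
\end{proof}

\begin{rmk}
This recovers \cite[Theorem 1.1]{SXZ}, provided that its second part is read with the Deligne cocycle fixed, as in \cite[Section 3.3]{SXZ}. Without that proviso $H$ is unrelated to the string structure, and no integrality condition on $H$ remains. For this reason we work with $\B\String(n)_c$.
\end{rmk}

\section{Periods of transitive Courant algebroids with connections}

Let $E\in\TC(M)$, with underlying Lie algebroid $A:M\to\B\cA$ and 3-form $H$. We fix a point of $M$ and identify the isotropy algebra there with $\g$, so that $A$ is a pointed morphism. Put
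\[
c(E)=[p,H]\in H^4(X,M;\R).
\]
We evaluate cohomology classes on homotopy groups through the Hurewicz map.

\begin{pro}\label{pro:per}
The set $\Per(E)$ of \eqref{eq:per} is the image of $c(E):\pi_4(X,M)\to\R$. In particular, it is a group. If $P$ is a principal bundle of an \'etale $2$-group $K$ with $\At(P)=A$, then $\Per(E)$ is also the image of $c(E,P):\pi_4(|\B K|,M)\to\R$.
\end{pro}
\begin{proof}
Let $\cQ$ be the fibre of $A:M\to\B\cA$. It is a sheaf of sets, and an element of $\cQ(U)$ is a map $f:U\to M$ with a trivialisation of $f^*A$. Writing the connection in this trivialisation gives the top arrow of a square
\[
\xymatrix{\cQ\ar[r]^{\theta}\ar[d] & \Omega^1_\g\ar[d]\\ M\ar[r] & \TL .}
\]
By (S2) and the contractibility of $|\Omega^1_\g|$, the square becomes homotopy cartesian after applying $|-|$. For every base point of $|\cQ|$ we therefore have
\[
\pi_4(X,M)\cong\pi_4(|\Omega^1_\g|,|\cQ|)\cong\pi_3|\cQ| .
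\]
The image of $\pi_4(X,M)$ in $H_4(X,M)$ does not depend on the base point, since $M$ is connected. The pullback of $c(E)$ to the top row is
\[
[d\cs,H]=[0,H-\cs(\theta)].
\]
So the values of $c(E)$ on $\pi_4(X,M)$ are the values of the de Rham class of $H-\cs(\theta)$ on maps $S^3\to|\cQ|$. By (S3) every such map is homotopic to one given by an element of $\cQ(S^3)$, and then the value is the integral in \eqref{eq:per}.

For the last statement, $c(E,P)$ is the pullback of $c(E)$. The map $\pi_4(|\B K|,M)\to\pi_4(X,M)$ is an isomorphism by Lemma \ref{lem:etale}(i) and the five lemma.
\end{proof}

\begin{rmk}\label{rmk:compute}
By Lemma \ref{lem:etale}(i) there is an exact sequence
\[
\pi_4BG\longrightarrow\pi_4(X,M)\longrightarrow\pi_3M\longrightarrow0 .
\]
So $\Per(E)$ is generated by the values of $[p]$ on $\pi_4BG$, together with one integral \eqref{eq:per} for each member of a generating set of $\pi_3M$.
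\end{rmk}

\begin{rmk}
The group $\Per(E)$ does not depend on the connection. Indeed, a connection is determined by an isotropic splitting of the anchor. Two such splittings are joined by a smooth path: interpolate linearly, and restore isotropy by a $T^*M$-valued correction. The path defines a connection on $E\times(T\R\oplus T^*\R)$ over $M\times\R$. Now apply Proposition \ref{pro:per} to the homotopy equivalences $M\times\{t\}\to M\times\R$.
\end{rmk}

The {\bf monodromy group} $N(A)\subset Z$ is the image of $\pi_2M\to\pi_2X=Z$. On the universal cover of $M$, this homomorphism is the obstruction to lifting the structure group of $A$ from $G/Z^\delta$ to $G$. It is thus Mackenzie's integrability obstruction, and the next lemma is classical \cite{Mk,CF}.

\begin{lem}\label{lem:mackenzie}
If $N(A)$ is discrete, then $A=\At(P_0)$ for a principal bundle $P_0$ with connected and simply connected total space. Its structure group $K_0$ is a Lie group with identity component $G/N(A)$ and with $\pi_0K_0=\pi_1M$.
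\end{lem}
\begin{proof}
Take the Moore--Postnikov factorisation $M\to W\to X_{\le2}$ in which $W$ is a 2-type with $\pi_1W=\pi_1M$ and $\pi_2W=N(A)$. By Lemma \ref{lem:etale}(ii), $K_0=K_W$ is a Lie group. The morphisms from $M$ to $\B\cA$ and to $W$ define $P_0:M\to\B K_0$. The map $M\to|\B K_0|$ is bijective on $\pi_1$ and surjective on $\pi_2$, so its fibre $P_0$ is connected and simply connected.
\end{proof}

The periods control the monodromy in the following way.

\begin{lem}\label{lem:hopf}
If $\lambda\in\g$ and $\exp\lambda\in N(A)$, then $(\lambda,\lambda)\in\Per(E)$.
\end{lem}
\begin{proof}
Since $\exp\lambda$ is central, $t\mapsto\exp t\lambda$ defines a morphism of crossed modules $(\Z\to\R)\to(Z^\delta\to G)$. Hence it defines a homomorphism $\R/\Z\to G/Z^\delta\subset\cA$. The induced map $\pi_2B(\R/\Z)=\Z\to\pi_2X=Z$ sends $1$ to $\exp\lambda$.

Regard the Hopf map $h:S^3\to S^2$ as a principal $\R/\Z$-bundle, with a connection form $\alpha$. Then $\int_{S^3}\alpha\wedge d\alpha=\pm1$. Let $E_\lambda\in\TC(S^2)$ consist of the associated Lie algebroid, its induced connection, and $H=0$. The corresponding map $S^2\to X$ represents $\exp(\pm\lambda)$. The pullback of the Hopf bundle along $h$ has a tautological trivialisation, in which the connection is $\theta=\lambda\alpha$. Since $\cs(\lambda\alpha)=(\lambda,\lambda)\,\alpha\wedge d\alpha$, we get $(\lambda,\lambda)\in\Per(E_\lambda)$.

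By hypothesis there is a smooth map $b:S^2\to M$ such that $b^*E$ and $E_\lambda$ define homotopic maps $S^2\to X$. A homotopy identifies the two pairs $(X,S^2)$ by an equivalence which is the identity on $X$. It also identifies $c(b^*E)$ with $c(E_\lambda)$, because both map to $[p]$ under the isomorphism $H^4(X,S^2;\R)\to H^4(X;\R)$. By Proposition \ref{pro:per},
\[
\Per(E_\lambda)=\Per(b^*E)\subset\Per(E).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:rigid}
If $\Per(E)$ is discrete, then the Lie algebra of the closure of $N(A)$ is an isotropic subspace of the centre $\z$ of $\g$. If moreover $\z$ contains no nonzero isotropic vector, then $N(A)$ is discrete and $A$ is integrable.
\end{cor}
\begin{proof}
Let $\mathfrak n\subset\z$ be the Lie algebra of the closure. The map $\exp:\z\to Z$ is open, so every $\lambda\in\mathfrak n$ is a limit of vectors $\lambda_k\in\z$ with $\exp\lambda_k\in N(A)$. As $\Per(E)$ is closed, Lemma \ref{lem:hopf} gives $(\lambda,\lambda)\in\Per(E)$. Thus $\lambda\mapsto(\lambda,\lambda)$ is a continuous map from the connected space $\mathfrak n$ to a discrete set, and so it vanishes. Under the extra hypothesis $\mathfrak n=0$. Then $N(A)$ is discrete and Lemma \ref{lem:mackenzie} applies.
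\end{proof}

\section{Image of the morphism from the string sheaves to the transitive Courant sheaf}

\subsection{Construction of the universal lift}

The homotopy groups of $M$ are countable. So Lemma \ref{lem:etale}(ii) applies to the map $M_{\le2}\to X_{\le2}$ induced by $A$, and gives an \'etale 2-group $K_A$ with
\[
\B K_A=\B\cA\times_{X_{\le2}}M_{\le2},\qquad [G/\pi_2M]\longrightarrow K_A\longrightarrow\pi_1M .
\]
The morphisms $A:M\to\B\cA$ and $M\to M_{\le2}$ agree over $X_{\le2}$ by naturality. They define a principal $K_A$-bundle $P_A$ with $\At(P_A)=A$, and the connection of $E$ is a connection on it.

\begin{thm}\label{thm:main}
For $E\in\TC(M)$ and a discrete subgroup $\Lambda\subset\R$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\Per(E)\subset\Lambda$;
\item[\rm(b)] there are a $\Lambda$-level $\ell_E$ of $K_A$ and a lift $\sigma_E$ of $(E,P_A)$ at that level;
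\item[\rm(c)] $E$ lifts to $\B\String_\ell(K)_c$ for some \'etale $2$-group $K$ and some $\Lambda$-level $\ell$.
\end{enumerate}
If they hold, the space of pairs $(\ell_E,\sigma_E)$ is contractible. Moreover, let $(P_c,H,\sigma)$ be any lift as in {\rm(c)}. Then there is a morphism $u:\B K_A\to\B K$ with an identification $u\circ P_A\simeq P$, both over $\B\cA$, unique up to a contractible choice. It satisfies $(u^*\ell,\sigma)\simeq(\ell_E,\sigma_E)$.
\end{thm}
\begin{proof}
Clearly (b) implies (c). Assume (c), and let $P$ be the underlying $K$-bundle of the lift. By Theorem \ref{thm:lift}(i), $c(E,P)$ takes values in $\Lambda$. So (a) holds by Proposition \ref{pro:per}.

Assume (a). The composite $M\to|\B K_A|\to M_{\le2}$ is the truncation map, and the second arrow is bijective on $\pi_1$ and $\pi_2$ by Lemma \ref{lem:etale}(ii). Hence so is the first arrow. It is also surjective on $\pi_3$, because $\pi_3|\B K_A|=0$. Thus the pair $(|\B K_A|,M)$ is 3-connected. We apply the relative Hurewicz theorem, in the form that does not assume simple connectivity \cite[Theorem 4.37]{Ha}. It shows that $H_i(|\B K_A|,M)=0$ for $i\le3$, and that
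\[
\pi_4(|\B K_A|,M)\longrightarrow H_4(|\B K_A|,M)
\]
is surjective. By Proposition \ref{pro:per}, the set of values of $c(E,P_A)$ on $H_4(|\B K_A|,M)$ is therefore exactly $\Per(E)$. Now Theorem \ref{thm:lift}(i) gives (b). Furthermore $H^i(|\B K_A|,M;T^\delta)=0$ for $i\le3$, so the space of pairs is contractible by Theorem \ref{thm:lift}(ii).

For the last statement, write $\B K=\B\cA\times_{X_{\le2}}W$ by Lemma \ref{lem:etale}(iii). For any sheaf $\cX$ over $\B\cA$, the morphisms $\cX\to\B K$ over $\B\cA$ are then the maps $|\cX|_{\le2}\to W$ over $X_{\le2}$. The morphism $P_A:M\to\B K_A$ induces an equivalence on $|-|_{\le2}$. This gives the existence and uniqueness of $u$. Since $u$ lies over $\B\cA$, it induces a morphism $(\B K_A)_c\to\B K_c$ which preserves $p$. So $u^*\ell$ is a $\Lambda$-level of $K_A$, and $\sigma$ is a lift of $(E,P_A)$ at this level. By contractibility, this pair is equivalent to $(\ell_E,\sigma_E)$.
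\end{proof}

Together with Theorem \ref{thm:lift}, this proves Theorem \ref{thm:A}.

\subsection{Lifts with Lie groups and compact groups}

\begin{thm}\label{thm:compact}
Let $\Lambda\subset\R$ be discrete and assume that $\Per(E)\subset\Lambda$.
\begin{enumerate}
\item[\rm(i)] Suppose that $\pi_1M$ has finite order $r$ and that $\z$ contains no nonzero isotropic vector. Then $E$ lifts to $\B\String_\ell(K_0)_c$, where $K_0$ is the Lie group of Lemma \ref{lem:mackenzie} and $\ell$ is a $\frac1r\Lambda$-level.
\item[\rm(ii)] Suppose that $M$ is simply connected, that the form on $\g$ is definite, and that $\Lambda=\Z$. Then $E$ lifts to $\B\String_\pp(K)_c$ for some compact connected Lie group $K$ and some $\pp\in H^4(BK;\Z)$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) By Corollary \ref{cor:rigid}, $N(A)$ is discrete. Let $P_0$ be the bundle of Lemma \ref{lem:mackenzie}. The fibration $P_0\to M\to BK_0$ and its fibrewise cone have a relative Serre spectral sequence
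\[
E^2_{s,t}=H_s\big(BK_0;\widetilde H_{t-1}(P_0)\big)\ \Longrightarrow\ H_{s+t}(BK_0,M).
\]
As $P_0$ is connected and simply connected, only $E^2_{0,4}$ and $E^2_{1,3}$ contribute in total degree $4$. The group $E^2_{1,3}=H_1(\pi_1M;H_2(P_0))$ is killed by $r$. The contribution of $E^2_{0,4}$ is the image of $H_3(P_0)$. Since $P_0$ is simply connected, the Hurewicz map $\pi_3P_0\to H_3(P_0)$ is surjective, and $\pi_3P_0=\pi_4(BK_0,M)$. Hence $r\cdot H_4(BK_0,M)$ lies in the image of $\pi_4(BK_0,M)$. By Proposition \ref{pro:per}, $c(E,P_0)$ takes values in $\frac1r\Lambda$, and Theorem \ref{thm:lift}(i) applies.

(ii) By the proof of (i), $c(E,P_0)$ takes integer values, and now $K_0=G/N(A)$. Since the form is definite, $\g=[\g,\g]\oplus\z$ is an orthogonal sum, and $G=G'\times\z$ with $G'$ compact and of finite centre. The projection of $N(A)$ to $\z$ is therefore discrete. Let $V_1$ be its span, and let $V_2$ be the orthogonal complement of $V_1$ in $\z$. Then
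\[
K_0=K_1\times V_2,\qquad K_1=(G'\times V_1)/N(A),
\]
and $K_1$ is compact. Choose an orthogonal basis $e_i$ of $V_2$ with $(e_i,e_i)=\pm1$, and let $L$ be the lattice it spans. Put $K=K_1\times V_2/L$ and $P=P_0/L$. Then $K$ is compact and connected, $\At(P)=A$, and $c(E,P)$ pulls back to $c(E,P_0)$.

The space $BK_0\simeq BK_1$ is a retract of $BK$. So the maps from $H_3(M)$ to $H_3(BK_0)$ and to $H_3(BK)$ have the same kernel. By the exact sequences of the two pairs, $H_4(BK,M)$ is generated by the images of $H_4(BK_0,M)$ and $H_4(BK)$. On the first image $c(E,P)$ takes integer values. On the second it is given by the Chern--Weil class
\[
[p]=[p]|_{BK_1}+\sum_i(e_i,e_i)\,x_i^2 ,
\]
where the $x_i$ are the first Chern classes of the circle factors of $V_2/L$. The first summand takes integer values, because it is the image of $c(E,P_0)$ in $H^4(BK_0;\R)$. So does the second. Now apply Theorem \ref{thm:lift}(i) and Proposition \ref{pro:2group}.
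\end{proof}

The converse of (ii) is part of Theorem \ref{thm:main}, so Theorem \ref{thm:B}(ii) is proved.

\begin{cor}\label{cor:spin}
Let $\g=\so(n)$, $n\ge5$, with the form for which $[p]=\frac12p_1$. Let $M$ be simply connected. If $16\nmid n$, then $E$ lifts to $\B\String(n)_c$ if and only if $\Per(E)\subset\Z$. If $16\mid n$, there is a Courant algebroid over $S^2$ with integer periods which does not lift to $\B\String(n)_c$.
\end{cor}
\begin{proof}
Necessity is part of Theorem \ref{thm:main}. Let $m=\lfloor n/2\rfloor$, and identify the standard maximal torus of $\mathsf{SO}(n)$ with $\R^m/\Z^m$. There $p_1$ restricts to $\sum x_i^2$, so $(\lambda,\lambda)=\frac12\sum\lambda_i^2$ for $\lambda\in\R^m$. The nontrivial central elements of $\Spin(n)$ are the elements $\exp\lambda$ with
\[
\lambda=(1,0,\dots,0),\qquad\text{and, for $n$ even,}\qquad\lambda=\tfrac12(1,\dots,1,\pm1).
\]
The corresponding values of $(\lambda,\lambda)$ are $\frac12$ and $\frac n{16}$. If $\Per(E)\subset\Z$ and $16\nmid n$, Lemma \ref{lem:hopf} shows that $N(A)$ is trivial. So $K_0=\Spin(n)$, and Theorem \ref{thm:compact}(i) with $r=1$ gives a lift with a $\Z$-level. This level is $\frac12p_1$, because $H^4(B\Spin(n);\Z)$ has no torsion.

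If $16\mid n$, take $\lambda=\frac12(1,\dots,1)$ and the Courant algebroid $E_\lambda$ from the proof of Lemma \ref{lem:hopf}. By Remark \ref{rmk:compute}, $\Per(E_\lambda)$ is generated by values of $\frac12p_1$ and by $\frac n{16}$, so it lies in $\Z$. The monodromy group contains $\exp\lambda\ne1$, whereas $\pi_2B\Spin(n)=0$. Hence the underlying Lie algebroid does not come from a $\Spin(n)$-principal bundle.
\end{proof}

We end with four examples. The first two do not lift for any string 2-group. The last two show that Theorem \ref{thm:A} would be false if $K$ had to be a Lie group, and that neither hypothesis of Theorem \ref{thm:compact}(i) can be dropped.

\begin{ep}
Let $M=S^3$ and $\g=\so(n)$ as in Corollary \ref{cor:spin}. Let $A$ be trivial, $\theta=0$ and $\int_{S^3}H=t$. Then $A$ comes from the trivial $\Spin(n)$-principal bundle, so $\frac12p_1=0$. By Remark \ref{rmk:compute}, $\Per(E)=\Z+t\Z$. Thus $E$ comes from a string principal bundle if and only if $t$ is rational.
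\end{ep}

\begin{ep}\label{ep:severa}
Let $M$ be $\R^3$ minus two points, and let $\omega$ be a closed 2-form with periods $1$ and $\sqrt2$ around them. Let $\g=\R$, and let $A=TM\oplus\R$ have curvature $\omega$. Up to scale, this is \v Severa's example in \cite[Section 5.2]{SXZ}. Here $N(A)=\Z+\sqrt2\,\Z$ is dense. By Corollary \ref{cor:rigid}, no Courant extension of $A$ has discrete periods. So none of them lifts, even if \'etale 2-groups are allowed.
\end{ep}

\begin{ep}\label{ep:indef}
Keep $M$ and $\omega$ from Example \ref{ep:severa}. Let $\g=\R^2$ be abelian with a form of signature $(1,1)$, and let $e\ne0$ be an isotropic vector. Let $A=TM\oplus\g$ have curvature $\omega e$, and put $H=0$. Again $A$ is not integrable \cite{AM}, so no lift has a Lie group as its $K$. Given $f:S^3\to M$, write $f^*\omega=d\alpha$. In one trivialisation of $f^*A$ the connection is $\alpha e$, and $\cs(\alpha e)=0$. By \eqref{eq:cs} below, a change of trivialisation changes $\cs$ by an exact form. Hence $\Per(E)=0$, and $E$ lifts for every $\Lambda$.
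\end{ep}

\begin{ep}
If $\g=0$, then $E$ is an exact Courant algebroid and $\Per(E)$ is the group of spherical periods of $H$. Take $M=S^1\times S^2\times S^2$ and $H=dt\wedge(\omega_1+\sqrt2\,\omega_2)$, where $dt,\omega_1,\omega_2$ are volume forms of total volume one. The form $H$ is exact on the universal cover, so $\Per(E)=0$ and $E$ lifts. A Lie group $K$ with $\g=0$ is discrete, so any map $M\to BK$ factors through $S^1$ up to homotopy. Then $H_4(BK,M)\to H_3(M)$ is surjective, and $c(E,P)=[0,H]$ takes the values $1$ and $\sqrt2$. By Theorem \ref{thm:lift}(i), no lift has a Lie group as its $K$, although $A=TM$ is integrable.
\end{ep}

\appendix
\section{Appendix}

\subsection{Descent of the Pontryagin form}

The following lemma was used in Proposition \ref{pro:2group}. It is the classical Chern--Simons descent, written for $\cA$ in place of a Lie group; compare \cite{W1,SXZ}.

\begin{lem}\label{lem:descent}
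The composite $\TL\xrightarrow{p}\Omega^4_\cl\to\FF$ factors through $\TL\to\B\cA$, up to a canonical homotopy.
\end{lem}
\begin{proof}
Let $\gamma=(\phi,\tau)\in\cA(U)$, and put $\eta=\tau\theta$, so that $d\eta=\tau\,d\theta-[\phi,\eta]$. The expression $t(x,y,z)=(x,[y,z])$ is totally symmetric in $\g$-valued 1-forms. Using $d\phi=-\frac12[\phi,\phi]$, we find
\begin{align*}
(\eta,d\eta)&=(\theta,d\theta)-t(\phi,\eta,\eta),\\
(\phi,d\eta)+(\eta,d\phi)&=-t(\phi,\phi,\eta)-d(\phi,\eta),\\
(\phi,d\phi)&=-\tfrac12t(\phi,\phi,\phi).
\end{align*}
Adding these to $\frac13t(\eta+\phi,\eta+\phi,\eta+\phi)$ gives
\begin{equation}\label{eq:cs}
\cs(\tau\theta+\phi)=\cs(\theta)-d(\phi,\tau\theta)-\tfrac16(\phi,[\phi,\phi]).
\end{equation}

The sheaf $\TL$ is the colimit of the simplicial sheaf $\cA^k\times\Omega^1_\g$. Consider the double complex of forms of positive degree on it, with total differential $\delta+(-1)^kd$. A cocycle of total degree $4$ defines a morphism $\TL\to\FF$, and a cochain of total degree $3$ defines a homotopy between such morphisms. Put
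\[
w(\gamma,\theta)=(\phi,\tau\theta),\qquad \mathfrak C(\gamma)=\tfrac16(\phi,[\phi,\phi]),\qquad \rho(\gamma_1,\gamma_2)=(\phi_1,\tau_1\phi_2).
\]
By \eqref{eq:cs} and the product formula in $\cA$,
\begin{align*}
(\delta\cs)(\gamma,\theta)&=\cs(\theta)-\cs(\gamma\theta)=dw+\mathfrak C,\\
(\delta w)(\gamma_1,\gamma_2,\theta)&=w(\gamma_2,\theta)-w(\gamma_1\gamma_2,\theta)+w(\gamma_1,\gamma_2\theta)=\rho .
\end{align*}
Thus the total differential of $(\cs,w,0)$ is $(p,\mathfrak C,\rho,0)$, and $(p,0,0,0)$ is cohomologous to $-(0,\mathfrak C,\rho,0)$. The latter cocycle does not involve $\theta$. It is therefore pulled back from a cocycle on the nerve of $\cA$, which defines the required morphism $\B\cA\to\FF$.
\end{proof}

\end{document}
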